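\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bE}{\mathbf E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf\Theta}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\NK}{N\!K}
\newcommand{\pt}{\{\bullet\}}
\newcommand{\eub}{\underline{E}}
\newcommand{\edub}{\underline{\underline{E}}}
\DeclareMathOperator{\con}{con}
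\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{On the splitting of the $K$- and $L$-theory of group rings along cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a virtually finitely generated abelian group and $R$ a ring. After localization at any prime, the algebraic $K$- and $L$-groups of $RG$ split into summands indexed by cyclic subgroups. No condition on $R$ or on the conjugation action is needed, and several closed formulas follow. In $K$-theory the splitting holds for the source of the Farrell-Jones assembly map of every group. We also show that the $L$-theoretic relative assembly map from finite to virtually cyclic subgroups is always split injective.
\\[2mm]
Key words: Algebraic $K$- and $L$-theory, Nil-groups, Burnside ring, hyperbolic groups, virtually abelian groups.\\
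Mathematics Subject Classification 2020: 19D35, 19D50, 19G24, 19A22.
\end{abstract}

\section*{Introduction}

This paper concerns the algebraic $K$- and $L$-groups of $RG$, for an associative unital ring $R$ and, in the first place, a hyperbolic or virtually finitely generated abelian group $G$. Such groups satisfy the Farrell-Jones Conjecture, so the task is to evaluate the equivariant homology of the classifying space $\edub G$ for virtually cyclic subgroups.

L\"uck and Rosenthal~\cite{LR} did this under several restrictions. For an extension $1\to\Z^d\to G\to Q\to1$ with $Q$ finite, either $Q$ had to act freely away from $0$ or it had to have prime order. In the second case $R$ had to be regular in $K$-theory, and the prime had to be odd in $L$-theory. Their $L$-theoretic results for hyperbolic groups and for free actions assume that sufficiently negative $K$-groups vanish.

We prove a decomposition that needs none of these assumptions (Theorem~\ref{the:dec}). It gives closed formulas for $K_n(RG)$ and $L_n^{\langle-\infty\rangle}(RG)$ after inverting $|Q|$, for every action and every ring. For the Nil-part one need only invert the least common multiple $m$ of the orders of the stabilizers of non-zero vectors. For regular $R$ and square-free $m$ we compute the Nil-part integrally. In $K$-theory we then extend the decomposition to all groups, all rings and all primes (Theorem~\ref{the:all}). The assumption on negative $K$-groups comes from Bartels' splitting theorem~\cite{Ba}, and we remove it there, for all groups (Theorem~\ref{the:L}).

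Quinn~\cite{Qu} and Bartels-L\"uck~\cite{BL07} showed that subgroups of hyperelementary type suffice for assembly. The Nil-part is known to split over commensurability classes of infinite cyclic subgroups~\cite{Qu,LW}. Closest to our results are the theorems of Hambleton-L\"uck~\cite{HL} and L\"uck~\cite{Lu24}, which present the $p$-localized Nil-groups of a finite group as a \emph{quotient} of a sum of Nil-groups of $p$-groups. For regular rings the Nil-part vanishes rationally~\cite{LS,Lu24}, and then L\"uck's Chern character~\cite{Lu02} gives the rational answer. Corollary~\ref{cor:rat} supplies the missing term for arbitrary rings. It has the shape of Burghelea's formula for cyclic homology~\cite{Bu}. We treat the Nil-groups of finite $p$-groups as given; see~\cite{CPT} for recent results on them.

The main tool is localization at the prime ideals of the Burnside ring, following Dress~\cite{Dr69,Dr75}. For $G=\Z$ it amounts to Cartier's decomposition into typical pieces, which is familiar for $\NK_*$ from~\cite{We,CHWW}; compare~\cite{CD} for UNil. We need Farrell's observation~\cite{Fa} that transfers of large degree kill Nil-classes, and we derive a general form of it from the Farrell-Jones Conjecture itself. An arbitrary group may have no useful finite quotients. There we separate the summands by means of the identity $(1+s)^j=1+s^j$ in characteristic $p$, which is Lech's example from the theory of recurrent sequences~\cite{Le}.

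Two limits should be stated. At primes dividing $|Q|$ our summands are in general equivariant homology groups that we do not evaluate (Remark~\ref{rem:limit}). We also do not prove an $L$-theoretic analogue of Theorem~\ref{the:all}.

The results are stated in Section~\ref{sec:st}. Section~\ref{sec:bg} lists the facts that we quote, and the proofs occupy Section~\ref{sec:pf}.

\section{Statement of Results}\label{sec:st}

Let $\bE$ be $\bK_R$ or, if $R$ has an involution, $\bL_R=\bL_R^{\langle-\infty\rangle}$. Put
\[
h_n(G)=H_n^G(\pt;\bE),\qquad \cN_n(G;\bE)=H_n^G(\eub G\to\edub G;\bE).
\]
Thus $h_n(G)$ is $K_n(RG)$ or $L_n^{\langle-\infty\rangle}(RG)$. We often omit $\bE$. All statements hold for all $n\in\Z$. We write $Z_GH$ for the centralizer, $N_GH$ for the normalizer, and $W_GH=N_GH/H$.

The Verschiebung $\mathsf V_k$ on $\NK_n(R)$ is induced by $t\mapsto t^k$, and the Frobenius $\mathsf F_k$ is the associated transfer. For a ring $\Z\subseteq\Lambda\subseteq\Q$ define the \emph{typical part}
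\[
T_n^\Lambda(R)=\{x\in\Lambda\otimes\NK_n(R)\mid \mathsf F_\ell x=0\text{ for all primes }\ell\in\Lambda^\times\}.
\]
In particular $T_n^\Z(R)=\NK_n(R)$. Call $g\in G$ \emph{$\Lambda$-primitive} if it has infinite order and is not an $\ell$-th power for any prime $\ell\notin\Lambda^\times$. Let $\con_\Lambda(G)$ be the set of conjugacy classes of these elements.

\subsection{Hyperbolic groups}

The $L$-theoretic statement rests on a general fact.

\begin{theorem}[Splitting in $L$-theory]\label{the:L}
For every group $G$ and every ring with involution $R$, the map $H_n^G(\eub G;\bL_R)\to H_n^G(\edub G;\bL_R)$ is split injective.
\end{theorem}

Hence the hypothesis on negative $K$-groups can be dropped everywhere in~\cite{LR}.

\begin{theorem}[Hyperbolic groups]\label{the:hyp}
Let $G$ be hyperbolic and $R$ arbitrary. Let $\cM$ represent the conjugacy classes of maximal infinite virtually cyclic subgroups.
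\begin{enumerate}
\item We have
\[
L_n^{\langle-\infty\rangle}(RG)\cong H_n^G(\eub G;\bL_R)\oplus\bigoplus_{V\in\cM}\cN_n(V;\bL_R).
\]
\item Suppose that each $V\in\cM$ has a normal infinite cyclic subgroup whose index in its centralizer in $V$ is a unit of $\Lambda$. Then
\[
\Lambda\otimes K_n(RG)\cong\bigl(\Lambda\otimes H_n^G(\eub G;\bK_R)\bigr)\oplus\bigoplus_{\con_\Lambda(G)}T_n^\Lambda(R).
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{the:dec} with $d=1$ decomposes the groups $\cN_n(V;\bE)$ at every prime.

\subsection{Virtually finitely generated abelian groups}

Let $p$ be a prime or $0$. For $p=0$ read $\Z_{(p)}$ as $\Q$, ``a power of $p$'' as $1$, and ``prime to $p$'' as non-zero. Two cyclic subgroups of a group $G$ belong to the same \emph{$p$-class} if their intersection has $p$-power index in both. For a $p$-class $\xi$, let $G_\xi$ be its stabilizer under conjugation. Let $\cP(\xi)$ be the set of subgroups that contain a member of $\xi$ as a normal subgroup of $p$-power index. We write $E_{(p)}W$ for the classifying space for the finite $p$-subgroups of $W$.

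The Grothendieck ring $\Omega(G)$ of finite $G$-sets acts on $H_n^G(X;\bE)$, and by restriction on the equivariant homology of subgroups. Counting fixed points of $C\subseteq G$ defines a maximal ideal
\[
\fm(C)=\{x\in\Omega(G)_{(p)}\mid |x^C|\in p\Z_{(p)}\}.
\]
For an $\Omega(G)$-module $M$, let $M_C$ be the localization of $M_{(p)}$ at $\fm(C)$. For $V\in\cP(\xi)$ and $C\in\xi$ with $C\subseteq V$, we localize over $\Omega(V)$ and put
\[
\Theta_n(V)=h_n(V)_C.
\]
We will see that this is a canonical direct summand of $h_n(V)_{(p)}$. In $K$-theory, if $V=P\rtimes_\alpha\Z$, it is the sum of the $p$-typical parts of the Farrell Nil-groups $\NK_n(RP,\alpha^{\pm1})$. In particular $\Theta_n(P\times\Z)=T_n^{\Z_{(p)}}(RP)^2$.

Now fix an extension
\begin{equation}\label{ext}
1\to A\to G\xrightarrow{q}Q\to1,\qquad A\cong\Z^d,\quad Q\text{ finite},
\end{equation}
with arbitrary conjugation action. From each conjugacy class of $p$-classes choose one $\xi$ and one $C\in\xi$ with $N_GC=G_\xi$. This is possible by Lemma~\ref{lem:sep}. Let $\mathcal C_p$ be the set of chosen subgroups.

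\begin{theorem}[Decomposition]\label{the:dec}
For every $R$ and every $p$, in both $K$- and $L$-theory,
\[
h_n(G)_{(p)}\cong\bigoplus_{C\in\mathcal C_p}H_n^{N_GC}\bigl(E_{(p)}W_GC;\bE\bigr)_C.
\]
The finite $C$ contribute $H_n^G(\eub G;\bE)_{(p)}$, and the infinite $C$ contribute $\cN_n(G;\bE)_{(p)}$.
\end{theorem}

Let $Q_a$ be the stabilizer of $a\in A$, and let $m$ be the least common multiple of the numbers $|Q_a|$ for $a\ne0$. The action is free away from $0$ exactly when $m=1$.

\begin{theorem}[Closed formulas]\label{the:closed}
Let $G$ be as in~\eqref{ext}.
\begin{enumerate}
\item Suppose that $|Q|\in\Lambda^\times$. For a finite cyclic group $C$, let $\theta_j(C)\subseteq\Lambda\otimes h_j(C)$ be the common kernel of the restrictions to proper subgroups. Then
\[
\Lambda\otimes H_n^G(\eub G;\bE)\cong\bigoplus_{(C)}\bigoplus_{i=0}^d\Bigl({\textstyle\bigwedge^i}A^C\otimes\theta_{n-i}(C)\Bigr)^{N_GC},
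\]
where $(C)$ runs through the conjugacy classes of finite cyclic subgroups.
\item Suppose that $m\in\Lambda^\times$. Let $b_i(g)$ be the $i$-th Betti number of $Z_G(g)/\langle g\rangle$. Then
\[
\Lambda\otimes\cN_n(G;\bK_R)\cong\bigoplus_{(g)\in\con_\Lambda(G)}\;\bigoplus_{i=0}^{d-1}T^\Lambda_{n-i}(R)^{b_i(g)}.
\]
If $m$ is invertible in $R$, the formula for $\Lambda=\Z[1/m]$ computes $\cN_n(G;\bK_R)$ itself.
\item Suppose that $m$ is odd, and take $p=2$. Then $\cN_n(G;\bL_R)$ is a sum of copies of $\Theta_n(D_\infty)$. There is one copy for each conjugacy class of infinite dihedral subgroups whose translation subgroup is generated by a non-square of $G$.
\item Suppose that $R$ is regular and $m$ is square-free. Then
\[
\cN_n(G;\bK_R)\cong\bigoplus_{p\mid m}\;\bigoplus_{(V)}\;\bigoplus_{i=0}^{d-1}H_i\bigl(W_GV;\Theta_{n-i}(V)\bigr).
\]
Here $(V)$ runs through the conjugacy classes of subgroups isomorphic to $\Z/p\times\Z$ that do not have index $p$ in another such subgroup.
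\end{enumerate}
\end{theorem}

If $|Q|\in\Lambda^\times$, then $\Lambda\otimes\cN_n(G;\bL_R)=0$ by (A3) below, so (i) and (ii) determine $\Lambda\otimes h_n(G)$ completely. For $m=1$ and $\Lambda=\Z$, assertion (ii) is the formula of~\cite{LR} for free actions.

\begin{example}
Let $G=\Z^3\rtimes S_3$ with the permutation action, and let $R$ be regular. Then $m=6$. Up to conjugacy there is one subgroup of order $3$, with normalizer $S_3\times\Z$, and one of order $2$, with normalizer $\Z/2\times\Z^2$. By (iv) and~\eqref{cartier}, the group $\cN_n(G;\bK_R)$ is
\[
\bigl(\NK_n(R[\Z/3])^{\Z/2}\bigr)^2\oplus\bigoplus_{\mathbb P^1(\Q)}\bigl(\NK_n(R[\Z/2])\oplus\NK_{n-1}(R[\Z/2])\bigr)^2.
\]
\end{example}

\begin{remark}\label{rem:limit}
Let $G=\Z\times\pi_1(M)$ for a closed flat manifold $M$. The summand of $C=\Z\times1$ is the homology of $M$ with coefficients in a spectrum whose homotopy groups are $\Theta_*(C)$. A closed formula at all primes would thus have to compute this generalized homology for all flat manifolds.
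\end{remark}

\subsection{Arbitrary groups}

Let $\cO(\xi)$ be the full subcategory of the orbit category of $G_\xi$ on the objects $G_\xi/V$, where $V\in\cP(\xi)$ is finite or of type~I.

\begin{theorem}[Arbitrary groups]\label{the:all}
Let $G$, $R$ and $p$ be arbitrary. For each $p$-class $\xi$ there are a functor $\bT_\xi$ from $\cO(\xi)$ to spectra and a transformation $\bT_\xi\to(\bK_R)_{(p)}$ realizing the inclusions $\Theta_*(V)\subseteq K_*(RV)_{(p)}$. They induce an isomorphism
\[
\bigoplus_{(\xi)}\pi_n\bigl(\hocolim_{\cO(\xi)}\bT_\xi\bigr)\xrightarrow{\cong}H_n^G(\edub G;\bK_R)_{(p)},
\]
where $(\xi)$ runs through the conjugacy classes of $p$-classes. The classes of infinite subgroups contribute $\cN_n(G;\bK_R)_{(p)}$.
\end{theorem}

The target is $K_n(RG)_{(p)}$ whenever $G$ satisfies the Farrell-Jones Conjecture.

\begin{corollary}[Rational computation]\label{cor:rat}
For every $G$ and $R$, and with $p=0$,
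\[
\Q\otimes\cN_n(G;\bK_R)\cong\bigoplus_{(C),\;C\cong\Z}\pi_n\bigl((\bT_{\{C\}})_{hW_GC}\bigr).
\]
If every $g$ of infinite order is non-zero in $H_1(Z_G(g);\Q)$, this is isomorphic to
\[
\bigoplus_{(g),\;|g|=\infty}\;\bigoplus_{i\ge0}H_i\bigl(Z_G(g)/\langle g\rangle;\Q\bigr)\otimes T^\Q_{n-i}(R).
\]
\end{corollary}

The last hypothesis holds for hyperbolic groups. It also holds for CAT(0)-groups, since $Z_G(g)$ translates the $\mathbb R$-factor of the minimal set of $g$.

\section{Background}\label{sec:bg}

\subsection{Assembly maps and the relative term}

An infinite virtually cyclic group maps with finite kernel onto $\Z$ (type~I) or onto $D_\infty$ (type~II). Let $E_IG$ be the classifying space for the subgroups that are finite or of type~I. Put $\cN_n^G(X)=H_n^G(X\times\eub G\to X)$.

\begin{itemize}
\item[(A1)] The assembly map $H_n^G(\edub G)\to h_n(G)$ is bijective for hyperbolic groups~\cite{BLR,BL12} and for virtually finitely generated abelian groups~\cite{BFL}. This includes twisted group rings, where $G$ acts on the coefficient ring.
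\item[(A2)] The map $H_n^G(\eub G)\to H_n^G(\edub G)$ is split injective in $K$-theory. It is split injective in $L$-theory if $K_j(RV)=0$ for all $j\le-2$ and all virtually cyclic $V$~\cite{Ba}. The ring $\Z$ has this property~\cite{FJ}.
\item[(A3)] In $K$-theory $H_n^G(E_IG)\to H_n^G(\edub G)$ is bijective~\cite{DQR}. In $L$-theory $\cN_n(V)=0$ for $V$ of type~I, and $\cN_n(G)[1/2]=0$ for all $G$ (see~\cite[Section~2]{LR}).
\item[(A4)] Let $X$ have virtually cyclic isotropy. Then $\cN_n^G(X)$ depends only on the points with infinite isotropy. Sorting them by the commensurability class of the isotropy group, up to conjugacy, splits $\cN_n^G(X)$ naturally in $X$. If $L\cong\Z$ is normal in its commensurator $N$, the corresponding summand of $\cN_n(G)$ is $\cN_n^N(\eub(N/L))$~\cite{LW}. In~\eqref{ext} every class contains such an $L$, namely a maximal cyclic subgroup of $A$.
\end{itemize}

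\subsection{Burnside rings}

Let $T$ be a finite $G$-set. For a $G$-set $S$, the rule $s\mapsto\bigoplus_{t\in T}(s,t)$ defines a functor between the additive categories associated to $S$ and $S\times T$. It is natural in $S$, so it gives a transfer $H_n^G(X)\to H_n^G(X\times T)$. Composing with the projection defines the action of $[T]\in\Omega(G)$. This is the tensor product with the permutation module. It is compatible with long exact sequences and with induction from subgroups, and $[G/H]$ acts as restriction to $H$ followed by induction (compare~\cite{BL07}).

For a finite group $F$, the ring $\Omega(F)_{(p)}$ is a finite product of local rings with maximal ideals $\fm(H)$, $H\subseteq F$. Moreover $\fm(H)=\fm(H')$ if and only if the smallest normal subgroups of $p$-power index of $H$ and $H'$ are conjugate~\cite{Dr69}. The ring $\Omega(G)$ is the union of the Burnside rings of the finite quotients of $G$. Hence idempotents separate the maximal ideals of $\Omega(G)_{(p)}$, and restriction homomorphisms are integral.

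The \emph{support} of an element or a module is the set of maximal ideals at which its localization is non-zero. The first three facts below follow from these remarks and from induction over cells.

\begin{itemize}
\item[(B1)] If all elements of $M_{(p)}$ have finite support, then $M_{(p)}\cong\bigoplus_\fm M_\fm$. We then identify $M_\fm$ with the submodule of elements supported at $\fm$.
\item[(B2)] For $H\subseteq G$, the $\Omega(G)$-support of an element of an $\Omega(H)$-module consists of the preimages of the ideals in its $\Omega(H)$-support.
\item[(B3)] The support of $H_*^G(X,Y)$ lies in the union of the supports of the modules $h_*(H)$, for $H$ an isotropy group of $X\setminus Y$. The same holds for $\cN_*^G$ and $\cN_*(H)$ if the isotropy groups are virtually cyclic.
\item[(B4)] If $G\to F$ is an epimorphism onto a finite group, $h_n(G)_{(p)}$ is generated by induction from the preimages of the $p$-hyperelementary subgroups of $F$~\cite{Dr75,BL07}. These are the subgroups having a normal cyclic subgroup of $p$-power index.
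\end{itemize}

\subsection{Nil-groups and Witt vectors}\label{sub:witt}

Let $S=\bigoplus_{i\ge0}S_i$ be a graded algebra over a commutative ring $\Bbbk$. By Weibel~\cite{We}, the kernel of $K_n(S)\to K_n(S_0)$ is a continuous module over the ring $\mathbb W(\Bbbk)$ of big Witt vectors. Continuity means that the action on each element factors through a truncation $\mathbb W_r(\Bbbk)$. For a square matrix $u$ over $\Bbbk$, the operation induced by $s_i\mapsto u^is_i$ is multiplication by a Witt vector with ghost components $\tr u^j$, $j\ge1$. Negative degrees follow by passing to suspension rings.

Let $V=P\rtimes\Z$ with $P$ finite and with projection $\chi\colon V\to\Z$. The twisted Bass-Heller-Swan theorem (see~\cite{LS}) gives
\begin{equation}\label{bhs}
K_n(RV)=H_n^V(\eub V;\bK_R)\oplus\NK_n^+(V)\oplus\NK_n^-(V),
\end{equation}
where $\NK_n^\pm(V)$ is the above kernel for $S=R[\chi^{-1}(\pm\mathbb N)]$. If $R$ is a $\Bbbk$-algebra and $u$ is invertible, the tensor product with the representation $v\mapsto u^{-\chi(v)}$ preserves~\eqref{bhs}. It acts on $\NK_n^\pm(V)$ with ghost components $\tr u^{\pm j}$.

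On $\NK_n(R)$ one has $\mathsf F_k\mathsf V_k=k$, and $\mathsf F_k\mathsf V_l=\mathsf V_l\mathsf F_k$ for coprime $k,l$. Each element is killed by almost all $\mathsf F_k$. For $\Lambda\subseteq\Lambda'$ this yields the Cartier decomposition
\begin{equation}\label{cartier}
\Lambda'\otimes T_n^\Lambda(R)=\bigoplus_k\mathsf V_kT_n^{\Lambda'}(R),
\end{equation}
where $k$ runs through the products of primes that are invertible in $\Lambda'$ but not in $\Lambda$.

\section{Proofs of Results}\label{sec:pf}

\subsection{The splitting in $L$-theory}

We change the ring so that its $K$-theory disappears and its $L$-theory remains. The construction is in the spirit of Karoubi's cones and suspensions in hermitian $K$-theory~\cite{Ka}.

\begin{lemma}\label{lem:kill}
There is a homomorphism $R\times\Z\to R'$ of unital rings with involution such that, for every group $H$, the map $L_*^{\langle-\infty\rangle}((R\times\Z)H)\to L_*^{\langle-\infty\rangle}(R'H)$ is bijective and $K_*(R'H)\cong K_*(\Z H)$.
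\end{lemma}

\begin{proof}
Let $\Delta$ be the ring of integer matrices $(a_{ij})_{i,j\in\Z}$ having finitely many non-zero entries in each row, in each column, and in the region $ij\le0$. Give it the involution $(a^*)_{ij}=a_{-j,-i}$. The matrix unit $e=e_{00}$ is self-adjoint. For a ring with involution $S$, consider the corner embedding $c\colon S\to S\otimes\Delta$, $s\mapsto s\otimes e$.

The map $c$ is zero on $K_*$. Indeed, it factors through the tensor product of $S$ with the ring of matrices supported on $i,j\ge0$. This is an infinite sum ring, so its $K$-groups vanish~\cite{Wa}.

The map $c$ is bijective on $L_*^{\langle-\infty\rangle}$. To see this, let $\mathcal U$ be the additive category generated by the modules $\epsilon(S\otimes\Delta)$, for self-adjoint diagonal idempotents $\epsilon\in\Delta$ of finite or cofinite rank. The free modules are cofinal in $\mathcal U$. The objects of finite rank form a subcategory $\mathcal A$, and $c$ is an involution-preserving equivalence from the finitely generated free $S$-modules to $\mathcal A$. The idempotents $\sum_{|i|\le r}e_{ii}$ give a Karoubi filtration of $\mathcal U$ by $\mathcal A$, and hence a long exact sequence in $L^{\langle-\infty\rangle}$~\cite{CP}. The quotient is the category of finitely generated free modules over $S\otimes\overline\Delta$, where $\overline\Delta$ is $\Delta$ modulo finite matrices. This ring is a product of two factors exchanged by the involution, so its $L^{\langle-\infty\rangle}$-groups vanish.

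Put $R_i=R\otimes\Delta^{\otimes i}$, and let $R'$ be the colimit of the unital homomorphisms
\[
R_i\times\Z\to R_{i+1}\times\Z,\qquad(r,z)\mapsto\bigl(r\otimes e+z\otimes(1-e),\,z\bigr).
\]
On the $K$- and $L$-groups of the group rings of $H$, each of them is a triangular matrix with diagonal entries $c_*$ and the identity. It is therefore bijective in $L$-theory. In $K$-theory it commutes with the projections to $K_*(\Z H)$ and kills their kernel. Both theories commute with filtered colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:L}]
By (A2) the relative assembly map for $R'$ is split injective. By Lemma~\ref{lem:kill} it is isomorphic to the one for $R\times\Z$, which is the direct sum of those for $R$ and for $\Z$.
\end{proof}

\subsection{Transfers of large degree}

Let $D\cong D_\infty$ be the group of maps $j\mapsto\pm j+t$ of $\Z$. It acts on each set $\Z/k$. Let $N$ be virtually finitely generated abelian with a normal infinite cyclic subgroup $L$. Dividing $N$ by an invariant lattice complementary to $L$ leaves an infinite virtually cyclic group. So we can choose $\chi\colon N\to D$ which is injective on $L$ and whose image contains all translations. This makes $\Z/k$ a transitive $N$-set.

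\begin{lemma}\label{lem:cont}
Every $x\in\cN_n^N(\eub(N/L))$ is killed by $[\Z/k]$ for almost all $k$.
\end{lemma}

\begin{proof}
Let $N_k\subseteq N$ and $D_k\subseteq D$ be the stabilizers of $0\in\Z/k$. Rescaling by $k$ identifies $D_k$ with $D$, so $\chi$ gives a homomorphism $\psi_k\colon N_k\to D$. Let $\tau$ be the translation by $1$. For $z\in N$ and $0\le j<k$ write
\[
\chi(z)\tau^j=\tau^{j'}\beta_k(z,j),\qquad0\le j'<k,\quad\beta_k(z,j)\in D_k\cong D.
\]
Then $\beta_k$ is a cocycle. If $\chi(z)$ has translation part $t$, the rescaled translation part of $\beta_k(z,j)$ has absolute value at most $|t|+1$. For fixed $z$, therefore, only finitely many values in $D$ occur as $k$ and $j$ vary.

Let $N\times D$ act through $N$ on $S=\prod_k\map(\Z/k,R)$. We obtain a homomorphism of rings (with involution)
\[
f\colon RN\to S\rtimes(N\times D),\qquad f(z)=\sum_{\delta\in D}(z,\delta)\cdot1_{\{(k,j)\,\mid\,\beta_k(z,j)=\delta\}}.
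\]
The $(N\times D)$-homology theory with coefficients in the $k$-th factor of $S$ is $X\mapsto H_*^{N_k\times D}(X;\bE)$. The $k$-th component of $f$ is the map from $RN$ to the groupoid ring of $N\ltimes\Z/k$, followed by the map of groupoid rings given by $\beta_k$. It thus induces the composite
\[
h_n(N)\xrightarrow{\res}h_n(N_k)\xrightarrow{(\mathrm{id},\psi_k)_*}h_n(N_k\times D).
\]

We assign a slope to each infinite virtually cyclic subgroup of $N\times D$. Take an element $(z,\delta)$ of infinite order in it such that $\chi(z)$ and $\delta$ are translations, by $t$ and $u$ say. The slope is $|u/t|$, or $\infty$ if $t=0$. It is invariant under conjugation and commensurability.

By (A2) and Theorem~\ref{the:L}, $x$ lifts to $H_n^N(\eub(N/L))$. Let $y\in h_n(N)$ be the image of a lift, and put $y_k=(\mathrm{id},\psi_k)_*\res y$. Under (A4), the class of $y_k$ in $\cN_n(N_k\times D)$ lies in the summands of slope $1/k$. On the other hand, (A1) with coefficients in $S$ shows that $f_*y$ comes from a cocompact subcomplex $X$ of $\edub(N\times D)$. So every $y_k$ comes from $X$, in which only finitely many slopes occur. Hence the class of $y_k$ is zero for almost all $k$.

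Projecting to $N_k$, we see that $\res y$ comes from $\eub N_k$. Then $[\Z/k]y$ comes from $\eub N$. Since $\cN_n^N(\eub(N/L))$ embeds in $\cN_n(N)$, we get $[\Z/k]x=0$.
\end{proof}

\subsection{The decomposition for virtually abelian groups}

In this subsection and the next, $G$ is as in~\eqref{ext}.

\begin{lemma}\label{lem:sep}
Let $\xi$ be a $p$-class.
\begin{enumerate}
\item Some $C\in\xi$ satisfies $N_GC=G_\xi$.
\item If $V\in\cP(\xi)$ contains a member of a conjugate $\xi'$ of $\xi$, then $\xi'=\xi$.
\item Cyclic subgroups $C,C'$ satisfy $\fm(C)=\fm(C')$ if and only if their $p$-classes are conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G$ acts on $A$ through a finite group, conjugate powers $c^i,c^j$ of an element of infinite order satisfy $|i|=|j|$.

(i) In the finite case take the member of order prime to $p$. In the infinite case, the observation just made shows that each of finitely many generators of $G_\xi$ normalizes $C^{p^a}$ for large $a$.

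(ii) Let $C\in\xi$ be normal of $p$-power index in $V$, and let $C'\in\xi'$ lie in $V$. Then $C\cap C'\in\xi'$. Its index in $C$ is a power of $p$, by comparing orders or by the observation. So it also belongs to $\xi$.

(iii) Subgroups in one $p$-class have congruent numbers of fixed points modulo $p$. Conversely, let $\fm(C)=\fm(C')$. Passing to subgroups of $p$-power index, assume that $q(C)$ and $q(C')$ have order prime to $p$. For every $k$ prime to $p$, the images of $C$ and $C'$ in $G/kA$ are then conjugate. Since $Q$ is finite, we may conjugate $C$ once and assume that they are conjugate under $A$ for all such $k$.

It follows that $q(C)=q(C')$, and that $C\cap A$ and $C'\cap A$ have the same image in every $A/kA$. They therefore span the same submodule of $A[1/p]$ (of $A$, if $p=0$). Passing again to subgroups of $p$-power index, which leaves the images in $G/kA$ unchanged, we arrange $C\cap A=C'\cap A=:B$.

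Let $c$ generate $C$, and choose $ac\in C'$ with $a\in A$. By conjugacy modulo $kA$, the class of $a$ in the finitely generated abelian group $A/((1-c)A+B)$ is divisible by every $k$ prime to $p$. It is killed by $r=|q(C)|$, since $(ac)^r$ and $c^r$ lie in $B$. So it is zero, and $C'=\langle ac,B\rangle$ is conjugate to $C$ under $A$.
\end{proof}

\begin{lemma}\label{lem:supp}
The support of $H_n^G(\eub G)$ consists of ideals $\fm(C)$ with $C$ finite cyclic, and that of $\cN_n(G)$ of ideals $\fm(C)$ with $C$ infinite cyclic. Every element of $h_n(G)_{(p)}$ has finite support.
\end{lemma}

\begin{proof}
For a $p$-hyperelementary finite group $H$, all maximal ideals of $\Omega(H)_{(p)}$ belong to cyclic subgroups. So (B2)--(B4) give the statement about $\eub G$. This support is finite, as $G$ has finitely many conjugacy classes of finite subgroups. By (A1) and (A4) it remains to treat an element $x$ as in Lemma~\ref{lem:cont}. Choose $k_0$ with $[\Z/k]x=0$ for all $k\ge k_0$.

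For an infinite cyclic $C\subseteq N$ commensurable with $L$, let $k(C)$ be the part prime to $p$ of the translation length of a generator of $\chi(C)$. Then $C$ fixes $\Z/k(C)$ pointwise. Hence $\fm(C)$ can lie in the support of $x$ only if $k(C)<k_0$. A virtually cyclic subgroup $V\supseteq L$ has at most $|V\cap\ker\chi|$ different $p$-classes with a given value $k$. Indeed, for large $a$ each of them has a member generated by an element that translates by $kp^a$.

Suppose first that $N$ is virtually cyclic, and let $\fn$ lie in the support of $x$. Fix an odd $\ell\ge k_0$. Consider a normal subgroup $U$ of finite index such that $\chi(U)=\langle\tau^M\rangle$ with $\ell\mid M$. By (B4), $\fn$ agrees on $\Omega(N/U)$ with $\fm(\langle g\rangle)$ for some $g\in N$. A reflection has exactly one fixed point on $\Z/\ell$, and $[\Z/\ell]\in\fn$. So $\chi(g)$ is a translation. Without changing the subgroup that $g$ generates in $N/U$, we may assume that it translates by a positive divisor of $M$. Then $\Z/k(\langle g\rangle)$ is an $N/U$-set that does not lie in $\fn$, so $k(\langle g\rangle)<k_0$. Only finitely many $p$-classes are possible, and one of them occurs for a cofinal set of subgroups $U$. Thus $\fn=\fm(C)$ for an infinite cyclic $C$.

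In general $\eub(N/L)$ has finitely many conjugacy classes of isotropy groups $V$. By (B3) and the previous paragraph, every ideal in the support of $x$ is $\fm(C)$ for an infinite cyclic subgroup $C$ of one of them. Since $k(C)<k_0$, there are finitely many possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:dec}]
By the two lemmas and (B1), $h_n(G)_{(p)}=\bigoplus_{C\in\mathcal C_p}h_n(G)_C$, and the finite and infinite $C$ contribute as stated. Fix $C\in\mathcal C_p$ with $p$-class $\xi$. Put $N=N_GC$, $W=W_GC$ and $Y=G\times_NE_{(p)}W$. We must show that $H_*^G(Y\to\pt)_C=0$.

Let $X$ be $\eub G$ if $C$ is finite and $\edub G$ otherwise. Then $H_*^G(X)_C\cong h_*(G)_C$, and $Y\times X\to Y$ is a $G$-homotopy equivalence. By induction over the cells of $X$, it suffices to prove $M_C=0$ for $M=H_*^V(Y\to\pt)$ and every isotropy group $V$ of $X$.

Suppose that an ideal $\fn$ in the $\Omega(V)$-support of $M$ lies over $\fm(C)$. By (B3) and Lemma~\ref{lem:supp}, $\fn=\fm(C')$ for a cyclic $C'\subseteq V$. By Lemma~\ref{lem:sep}(iii) we may conjugate $V$ and shrink $C'$ so that $C'\in\xi$ and $C'\subseteq C$. Then $C'$ is normal in $N$ and has finite index in $V$. Let $P\in\cP(\xi)$ be the preimage of a Sylow $p$-subgroup of $(V\cap N)/C'$. Lemma~\ref{lem:sep}(ii) gives $N_VP\subseteq N$. Hence
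\[
|(V/P)^{C'}|\equiv|(V/P)^P|=[N_VP:P]\not\equiv0\pmod p,
\]
and $[V/P]$ acts invertibly on $M_\fn$.

This action factors through $H_*^P(Y\to\pt)$. The component $E_{(p)}W$ of $Y$ is $P$-contractible. A subgroup $H\subseteq P$ fixing a point of another component lies in a member of $\cP(\xi)$ and in a member of $\cP(\xi')$, for a conjugate $\xi'\ne\xi$. By Lemma~\ref{lem:sep}(ii) it contains no member of any conjugate of $\xi$. So $h_*(H)_C=0$ by Lemmas~\ref{lem:supp} and~\ref{lem:sep}(iii). Therefore $H_*^P(Y\to\pt)_C=0$ and $M_\fn=0$, a contradiction.
\end{proof}

We record three consequences for later use.

(C1) Let $C\in\xi$ and $C\subseteq H\subseteq G$. For an $H$-$CW$-complex with isotropy in $\cP(\xi)$, localizing its homology at $C$ over $\Omega(H)$ or over $\Omega(G)$ gives the same result. This follows from Lemma~\ref{lem:sep}(ii),(iii).

(C2) Let $V\in\cP(\xi)$ be of type~I, with $\chi\colon V\to\Z$ onto. Its infinite $p$-classes are those of the groups $C^k$ with $k$ prime to $p$. For a prime $\ell\ne p$, the idempotent $e_\ell=[\Z/\ell]/\ell$ takes the value $1$ at finite subgroups and at $C^k$ for $\ell\mid k$. It takes the value $0$ at the other $C^k$. So $\Theta_n(V)$ is the common kernel of the $e_\ell$. In $L$-theory it is zero by (A3). In $K$-theory $e_\ell$ acts on $\NK^\pm_n(V)$ as $\mathsf V_\ell\mathsf F_\ell/\ell$. Thus $\Theta_n(V)$ is the sum of their $p$-typical parts.

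(C3) Let $f$ be a map of $N$-$CW$-complexes and $\mathcal S$ a conjugation invariant set of subgroups. Assume that $\mathcal S$ includes every isotropy group $H$ that has $h_*(H)_C\ne0$ or contains a member of $\mathcal S$. If $f^H$ is a homotopy equivalence for all $H\in\mathcal S$, then $H_*^N(f)_C=0$. To see this, pass to the subcomplexes with isotropy in $\mathcal S$ and apply the equivariant Whitehead theorem.

In particular, in $K$-theory and for infinite $C$, we may replace $E_{(p)}W$ by the classifying $W$-space $E^+$ for the finite $p$-subgroups of $Z_GC/C$. Indeed, by (A3) we may multiply both spaces by $E_IN$, and then we let $\mathcal S$ consist of the subgroups of type~I.

\subsection{The closed formulas}

Let $C\in\xi$ and $C\subseteq V\in\cP(\xi)$. Let $B\subseteq A$ centralize $V$, with $B\cap V=1$. A basis of $B$ gives a stable splitting of the torus $EB/B$, and hence a map
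\[
\alpha\colon\bigoplus_{i+j=n}{\textstyle\bigwedge^i}B\otimes h_j(V)\cong H_n^{B\times V}(EB)\to H_n^{N_GV}(EW_GV).
\]

\begin{lemma}\label{lem:coll}
The image of $\bigwedge^iB\otimes\Theta_j(V)$ in $h_{i+j}(G)_{(p)}$ is supported at $\fm(C)$. If subgroups $M_{i,j}\subseteq\bigwedge^iB\otimes\Theta_j(V)$ map isomorphically onto $H_i(W_GV;\Theta_j(V))$ for all $i,j$, then $\alpha$ induces an isomorphism $\bigoplus_{i+j=n}M_{i,j}\cong H_n^{N_GV}(EW_GV)_C$.
\end{lemma}

\begin{proof}
The splitting is linear over $\Omega(V)$, which acts through the projection $B\times V\to V$. By (B3), the $\Omega(B\times V)$-support of $H_*^{B\times V}(EB)$ consists of ideals $\fm(C')$ with $C'\subseteq V$. These are determined by their intersections with $\Omega(V)$. This proves the first claim.

The splitting respects the skeleta. So the $M_{i,j}$ give permanent cycles in the Atiyah-Hirzebruch spectral sequence for $H_*^{N_GV}(EW_GV)_C$, and by (C1) they map isomorphically onto its $E^2$-term. The spectral sequence collapses, and $\alpha$ is bijective on the associated graded groups.
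\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:closed}]
In (i) and (ii) we define a map over $\Lambda$. We check it at each prime $p\notin\Lambda^\times$, or at $p=0$ if $\Lambda=\Q$.

(i) Use $\alpha$ with $V=C$ and $B=A^C$, restricted to the invariants. Neither $G$ nor $W_GC$ has $p$-torsion. So the finite $p$-classes are singletons, $E_{(p)}W_GC=EW_GC$, and $\theta_j(C)_{(p)}=\Theta_j(C)$. The group $A^C=A\cap N_GC$ is normal in $W_GC$, of index dividing $|Q|$. Hence the invariants map isomorphically onto $H_i(W_GC;\Theta_j(C))$. Apply Lemma~\ref{lem:coll} and Theorem~\ref{the:dec}.

(ii) Every $g$ of infinite order fixes a non-zero vector, so $g^m\in A$. If $g^k=h^k$ with $k$ prime to $m$, then $g^m=h^m$, as $A$ is torsion-free. Hence $g=h$. Thus such roots are unique, and $Z_G(g^k)=Z_G(g)$. Since $g^m\in A$, roots cannot be extracted indefinitely.

Consequently each infinite $p$-class has a largest member $C=\langle g\rangle$, and $g$ is $\Z_{(p)}$-primitive. Put $Z=Z_G(g)$. The group $Z/C$ has no $p$-torsion. Indeed, let $z\in Z$ satisfy $z^p=g^j$, where we may assume $j\ne0$. If $p\mid j$, then $z\in C$. Otherwise $g$ is a $p$-th power. Therefore $E^+=EW_GC$.

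Let $a$ generate the maximal cyclic subgroup of $A$ commensurable with $C$. Summing over $Q_a$ a linear form that sends $a$ to $1$ gives a $Q_a$-invariant form $\psi\colon A\to\Z$ with $\psi(a)=|Q_a|$. Put $B_g=A^g\cap\ker\psi$. This is normal in $Z$. The indices $[Z:A^g]$ and $[A^g:B_g\oplus\langle a\rangle]$ divide $m$, and $[\langle a\rangle:\langle a\rangle\cap C]$ is prime to $p$. So $B_g$ has index prime to $p$ in $Z/C$, and $(\bigwedge^iB_g)^Z$ is free of rank $b_i(g)$.

By (C2), $\Theta_j(C)$ consists of one copy of $T_j^{\Z_{(p)}}(R)$ for each generator of $C$, and $W_GC$ permutes these copies. By Shapiro's lemma, $H_i(W_GC;\Theta_j(C))$ is the sum of the groups $(\bigwedge^iB_g)^Z\otimes T_j^{\Z_{(p)}}(R)$ over the conjugacy classes of generators. Lemma~\ref{lem:coll} and Theorem~\ref{the:dec} now prove (ii) for $\Z_{(p)}$.

For general $\Lambda$ define the map in the same way, using $t\mapsto g$ and $B_g$ for $(g)\in\con_\Lambda(G)$. Make the choices compatibly with inversion. By uniqueness of roots, the $\Z_{(p)}$-primitive elements are uniquely of the form $g^k$, where $g$ is $\Lambda$-primitive and $k$ is a product of primes outside $\Lambda^\times\cup\{p\}$. We can take $B_{g^k}=B_g$. By~\eqref{cartier}, the localization at $p$ of the map for $\Lambda$ is then the map for $\Z_{(p)}$.

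If $m$ is invertible in $R$, all groups $\NK_*^\pm(V)$ are modules over $\mathbb W(\Z[1/m])$, in which $m$ is a unit. By (A3), $\cN_n(G;\bK_R)$ is a $\Z[1/m]$-module.

(iii) By (A3) it suffices to work at $p=2$. Choose $C$ as in (ii). A finite $2$-subgroup of $W_GC$ meets $Z/C$ trivially. So its preimage is $C$ or an infinite dihedral group $V$ with translation subgroup $C$. Since $\Theta_*(C)=0$, the summand of $C$ is $\bigoplus_{(V)}H_n^{N_GV}(EW_GV)_C$ by (C3).

An involution in $V$ fixes no non-zero vector, because $m$ is odd. So $Z_GV$ is finite. As $V$ has trivial center and $|\mathrm{Out}(V)|=2$, the subgroup $V\times Z_GV$ has index at most $2$ in $N_GV$. The finite group $W_GV\cong(N_GV\cap Z)/C$ has odd order. Hence $N_GV=V\times Z_GV$, and the term for $V$ is $\Theta_n(V)$.

(iv) By (ii), $\cN_n(G;\bK_R)[1/m]=0$. Fix a prime $p\mid m$, an infinite $p$-class $\xi$, and a non-zero $a\in A$ lying in a member of $\xi$. A group $V\in\cP(\xi)$ of type~I lies in $q^{-1}(Q_a)$. So its torsion subgroup $P$ has order $1$ or $p$. In the first case $\Theta_*(V)=0$ by regularity. In the second case $V\cong\Z/p\times\Z$.

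In that case put $\overline G=(Z_GP\cap q^{-1}(Q_a))/P$. It contains $A^P$ with index prime to $p$, so the arguments of (ii) apply to it. The type~I members of $\cP(\xi)$ containing $V$ correspond to the cyclic subgroups of $\overline G$ containing $V/P$ with $p$-power index. Hence $V$ lies in a unique maximal one. By (C3) the summand of $\xi$ is the sum of the groups $H_n^{N_GV}(EW_GV)_C$ over the conjugacy classes of these maximal $V$.

For maximal $V$, the construction of (ii) in $\overline G$ gives $B\subseteq A^V$ of index prime to $p$ in $Z_{\overline G}(V/P)/(V/P)$. Since $|\mathrm{Aut}(P)|=p-1$, the index of $B$ in $W^+=(N_GV\cap q^{-1}(Q_a))/V$ is also prime to $p$. If $W^+\ne W_GV$, the other coset exchanges the two Nil-summands, so $\Theta_j(V)$ is induced from $W^+$. In both cases $H_i(B;\Theta_j(V))\to H_i(W_GV;\Theta_j(V))$ is split surjective by the transfer. Lemma~\ref{lem:coll} finishes the proof.
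\end{proof}

\subsection{Hyperbolic groups}

\begin{proof}[Proof of Theorem~\ref{the:hyp}]
Every element of infinite order lies in a unique maximal virtually cyclic subgroup, namely its commensurator. So (A4) gives $\cN_n(G)=\bigoplus_{V\in\cM}\cN_n(V)$, and $\con_\Lambda(G)$ is the disjoint union of the sets $\con_\Lambda(V)$. Assertion (i) follows from (A1) and Theorem~\ref{the:L}. Assertion (ii) follows from (A1), (A2) and Theorem~\ref{the:closed}(ii) with $d=1$.
\end{proof}

\subsection{Arbitrary groups}

The difficulty is to split off $\Theta_*(V)$ on the level of spectra, naturally in $V$. Functors and transformations are understood here in the $\infty$-categorical sense.

Let $\Bbbk^+$ be the localization of $\Z[s]$ at $1+s\Z[s]$, and put $\Bbbk=\Bbbk^+[1/s]$. Then $\Bbbk/p=\F_p(s)$ for every prime $p$. Fix $U\in SL_2(\Z)$ of trace $3$. For $j\in\Z$ define
\[
w_j\colon\Pi=\Z_{(p)}[x^{\pm1},y^{\pm1},z]\to\Bbbk_{(p)},\qquad(x,y,z)\mapsto\bigl(s^j,(1+s)^j,\tr U^j\bigr).
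\]

\begin{lemma}\label{lem:lech}
If exactly one of $|i|,|j|$ is a power of $p$, then $w_j(\ker w_i)$ generates the unit ideal of $\Bbbk_{(p)}$.
\end{lemma}

\begin{proof}
The ideal contains the non-zero integer $\tr U^j-\tr U^i$. This settles $p=0$. For a prime $p$ it remains to show that the ideal is non-zero modulo $p$. Otherwise $w_j\bmod p$ factors through $w_i(\Pi)$. For $i=0$ this would give $s^j=1$. For $i\ne0$ the ring $\Z_{(p)}[s^{\pm1},(1+s)^{-1}]$ is integral over $w_i(\Pi)$. So there is $\sigma$ in an algebraic closure of $\F_p(s)$ with
\[
\sigma^i=s^j,\qquad(1+\sigma)^i=(1+s)^j.
\]
If $\varepsilon i$ is a power of $p$ for a sign $\varepsilon$, then $(1+s)^{\varepsilon j}=1+s^{\varepsilon j}$. If $\varepsilon j$ is a power of $p$, then $\sigma$ is transcendental and $(1+\sigma)^{\varepsilon i}=1+\sigma^{\varepsilon i}$. Both are impossible, since $(1+s)^r=1+s^r$ holds in $\F_p(s)$ only if $r$ is a power of $p$.
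\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:all}]
We abbreviate $G_\xi/V$ to $V$, and write $\bK(V)$ for the $p$-localized value of $\bK_R$ on it.

\emph{Step 1: a splitting criterion.} Let $R$ be an algebra over a commutative ring, which will be $\Z$ or $\Bbbk$. The representations of a groupoid on finitely generated free modules over that ring form a symmetric monoidal additive category. It acts on the finitely generated projective modules over the $R$-linearized groupoid, and induction is linear for this action by the projection formula.

Since $K$-theory is lax symmetric monoidal~\cite{BGT}, we obtain $p$-local commutative ring spectra $\bS(V)$, contravariant in $V$. The functor $\bK$ becomes a section of the cocartesian fibration over $\cO(\xi)$ whose fibers are the categories of $\bS(V)$-modules and whose transition functors restrict scalars.

Suppose that each $\bK(V)$ splits as a module into $\bK'(V)\vee\bK''(V)$. Suppose also that for every morphism $V'\to V$ the mapping spectra satisfy
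\begin{equation}\label{orth}
\map_{\bS(V)}\bigl(\bK'(V'),\bK''(V)\bigr)\simeq0\simeq\map_{\bS(V)}\bigl(\bK''(V'),\bK'(V)\bigr).
\end{equation}
Then the functor $\bK$ splits accordingly. Indeed, in the fiber over $V$ take the localizing subcategory generated by the modules $\bK'(V')$ for all $V'\to V$. The transition functors preserve these subcategories. So the right adjoints of their inclusions assemble to a right adjoint over $\cO(\xi)$, by the dual of~\cite[Proposition~7.3.2.6]{HA}. Apply it to the section $\bK$. By~\eqref{orth} we get a functor with values $\bK'(V)$, together with a transformation to $\bK$. The same works for $\bK''$.

If $\xi$ consists of finite groups, the primitive idempotents of the rings $\Omega(V)_{(p)}$ belonging to $\xi$ restrict to one another. They split $\bK(V)$ so that~\eqref{orth} holds. This gives $\bT_\xi$ for every $R$.

\emph{Step 2: infinite classes, for a $\Bbbk$-algebra $R$.} Choose an epimorphism $\chi\colon V\to\Z$. Define $\Pi\to\pi_0\bS(V)$ by sending $x,y,z$ to the representations $u^{-\chi}$ for $u=s,\,1+s,\,U$. An ideal of $\Pi$ is of the \emph{first kind} if it is a finite product of ideals $\ker w_j$ with $|j|$ a power of $p$. It is of the \emph{second kind} if it is a finite product of the other ideals $\ker w_j$.

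Consider a morphism $V'\to V$. Write $K_*(RV')_{(p)}=M'\oplus M''$, where $M'=\Theta_*(V')$ and $M''$ is the sum of the other localizations. We claim:
\begin{quote}
Each element of $M'$ is killed by an ideal of the first kind, and the local cohomology $H_I^*(M')$ vanishes for $I$ of the second kind. The same holds for $M''$ with the two kinds exchanged.
\end{quote}
The image of $V'$ in $\Z$ has index $b$, a power of $p$. By Subsection~\ref{sub:witt}, $\NK_*^\pm(V')_{(p)}$ is a filtered union of modules over the rings $\mathbb W_r(\Bbbk)_{(p)}$. The ring $\Pi$ acts through them, with $j$-th ghost component $w_{\pm bj}$. The idempotent $\prod_{\ell\le r,\,\ell\ne p}(1-e_\ell)$ splits $\mathbb W_r(\Bbbk)_{(p)}$ into two factors. By (C2), the first acts on $M'$ and carries the ghost components with $j$ a power of $p$. The second acts on $M''$ and carries the others.

The ghost map of each factor is injective, as $\Bbbk$ is torsion-free. This gives the annihilating ideals. The ghost map is also integral, since the $j$-th ghost component of a Teichm\"uller element $[c]$ is $c^j$. By Lemma~\ref{lem:lech} and lying over, an ideal of the opposite kind generates the unit ideal in the factor. So its local cohomology vanishes.

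The remaining summand $H_n^{V'}(\eub V')_{(p)}$ of $M''$ is an extension of two modules on which $\Pi$ acts through $w_0$, by the Wang sequence. It is killed by $(\ker w_0)^2$. By Lemma~\ref{lem:lech} this ideal is comaximal with every ideal of the first kind. The claim follows.

For $I=(a_1,\dots,a_r)$, let $\Gamma_I$ be the smash product over $\bS(V)$ with the fibers of the maps $\bS(V)\to\bS(V)[1/a_i]$. This is the coreflection onto the $I$-power torsion modules. Its homotopy groups are computed by a finite spectral sequence starting with local cohomology. Let $\bK'(V)$ and $\bK''(V)$ be the colimits of $\Gamma_I\bK(V)$ over the ideals of the first and the second kind respectively.

By the claim for $V'=V$, these modules split $\bK(V)$, and $\pi_*\bK'(V)=\Theta_*(V)$. By the claim in general, $\bK'(V')$ is the colimit of the modules $\Gamma_I\bK'(V')$ for $I$ of the first kind, while $\Gamma_I\bK''(V)\simeq0$ for those $I$. This gives the first half of~\eqref{orth}, and the second half is symmetric. Step~1 now splits the functor $\bK$.

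\emph{Step 3: infinite classes, for arbitrary $R$.} For an additive category $\mathcal A$, the map $\iota\colon\bK(\mathcal A)\to\bK(\mathcal A\otimes\Bbbk)$ has a natural retraction $\rho$, the usual specialization map. To define it, tensor $\mathcal A$ with the localization sequence of perfect complexes for $\Bbbk^+\to\Bbbk$. A perfect $\Bbbk^+$-complex supported at $s=0$ is perfect over $\Z$. So we obtain a natural boundary map $\partial\colon\bK(\mathcal A\otimes\Bbbk)\to\Sigma\bK(\mathcal A)$. Let $\rho$ be multiplication by $[s]\in K_1(\Bbbk)$ followed by $\partial$. Since $\partial[s]=1$ with the usual sign, $\rho\iota$ is the identity on homotopy groups.

By naturality, $\iota$ and $\rho$ are $\Omega(V)$-linear on homotopy groups, so they preserve $\Theta_*(V)$. Let $\bK'$ be the summand of Step~2 for $R\otimes\Bbbk$, and let $\epsilon$ be the component of $\iota\rho$ from $\bK'$ to $\bK'$. On homotopy groups $\epsilon$ is an idempotent whose image is the group $\Theta_*(V)$ for $R$. Define $\bT_\xi$ as the fiber of the map from $\bK'$ to the telescope of $1-\epsilon$, and map it to $(\bK_R)_{(p)}$ by $\rho$.

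\emph{Step 4: bijectivity.} For a $G$-$CW$-complex $X$, let $\mathcal T^\xi_*(X)$ be the homotopy groups of the homotopy coend of $X^V_+\wedge\bT_\xi(V)$ over $\cO(\xi)$. We have transformations of $G$-homology theories
\[
\bigoplus_{(\xi)\text{ finite}}\mathcal T^\xi_*(X)\to H_*^G(X)_{(p)},\qquad\bigoplus_{(\xi)\text{ infinite}}\mathcal T^\xi_*(X)\to\cN_*^G(X)_{(p)}.
\]
Take $X=\eub G$ in the first and $X=E_IG$ in the second. The relevant fixed sets $X^V$ are contractible, so the sources are the sums in the theorem. By (A2) and (A3) it suffices to show that these two maps are bijective. We may check this on orbits $G/H$, with $H$ finite in the first case and of type~I in the second.

For $X=G/H$ the coend is a homotopy colimit over the category of $G_\xi$-maps $G_\xi/V\to G/H$. The disjoint union of these categories over all $(\xi)$ is equivalent to the disjoint union of the categories $\cO(\eta)$ for $H$, where $\eta$ runs through the $H$-conjugacy classes of $p$-classes in $H$. So we may assume $G=H$. The rest of the argument uses only the effect of $\bT_\xi\to\bK$ on homotopy groups.

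Let $C\in\mathcal C_p$ represent $\xi$, and put $N=N_HC$. The group $W=W_HC$ is now finite. The space $E_{(p)}W$ has isotropy in $\cP(\xi)$ and contractible $V$-fixed sets for $V\in\cP(\xi)$. So it computes homotopy colimits over $\cO(\xi)$. By (C1) and induction over its cells,
\[
\pi_n(\hocolim\bT_\xi)\to H_n^N(E_{(p)}W)_C
\]
is bijective. Let $P$ be the preimage of a Sylow $p$-subgroup of $W$. Then $[N/P]$ acts invertibly on the target, so both groups are generated by the image of $\Theta_n(P)$. The image of the source in $K_n(RH)_{(p)}$ is therefore supported at $\fm(C)$. By the proof of Theorem~\ref{the:dec}, the source maps isomorphically onto the summand $K_n(RH)_C$. Summing over $C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rat}]
For $p=0$ we have $\xi=\cP(\xi)=\{C\}$, and $\cO(\xi)$ is the group $W_GC$. This gives the first formula. The homotopy orbit spectral sequence has $E^2$-term $H_i(W_GC;\Theta_j(C))$. By (C2) and Shapiro's lemma, these terms add up to the second formula. It remains to show that the spectral sequence collapses.

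Let $C=\langle g\rangle$. Choose a homomorphism $Z_G(g)\to\Q$ sending $g$ to $1$, and let $B$ be its kernel. Then $B$ is normal in $Z_G(g)/C$ with locally finite quotient. So $H_i(B;\Theta_j(C))\to H_i(W_GC;\Theta_j(C))$ is onto. The projection $B\times C\to C$ trivializes the action of $B$ on $\bK(C)$. Composing $\bT_{\{C\}}\to\bK(C)$ with a non-equivariant retraction then trivializes its action on $\bT_{\{C\}}$. Hence the spectral sequence for $B$ collapses, and so does the one for $W_GC$.
\end{proof}

\end{document}
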